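\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\usn}{\mathbf{u}}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\numberwithin{equation}{section}

\title[UNIT SUM NUMBERS OF REGULAR RINGS]
{UNIT SUM NUMBERS OF VON NEUMANN REGULAR RINGS. SUMS OF UNITS VERSUS LIFTING OF UNITS.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The possible unit sum numbers of von Neumann regular rings are determined. Each of the values $2,3,4,\ldots,\omega,\infty$ is attained by a semiartinian regular algebra of Loewy length two over any given field, and each finite one is also attained by a primitive regular ring with only three ideals. On the other hand, if no factor of a regular ring is a division ring, then every element is a sum of two units; this applies to all proper matrix rings over regular rings. For separative exchange rings, being a sum of $n$ units is reduced to a congruence. It follows that every element of an exchange ring of stable range one is a sum of two units, unless the ring has a factor with two elements.
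\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The study of sums of units in von Neumann regular rings began with Wolfson \cite{Wol} and Zelinsky \cite{Zel}, who proved that every endomorphism of a vector space is a sum of two automorphisms, unless the space has exactly two elements. Following V\'amos \cite{Vam}, a ring is called \emph{$n$-good} if each of its elements is a sum of exactly $n$ units. The \emph{unit sum number} $\usn(R)$ of a nonzero ring $R$ is the least $n$ for which $R$ is $n$-good. If there is no such $n$, one writes $\usn(R)=\omega$ or $\usn(R)=\infty$, according to whether or not the units generate $R$ additively (see \cite{GPS}, \cite{Vam}). Skornyakov \cite{Sko} asked whether a regular ring which does not map onto $\BF_2$ is generated by its units, and Bergman found a counterexample (see \cite{Han}). The positive results, surveyed in \cite{Sri}, concern special classes. Unit-regular rings in which $2$ is invertible are $2$-good (Ehrlich \cite{Ehr}), and so are exchange rings with artinian primitive factors which do not map onto $\BF_2$ (Chen \cite{Chen}). Khurana and Srivastava \cite{KS1}, \cite{KS2} showed that the unit sum number of a right self-injective ring is $2$, $\omega$ or $\infty$. These results leave open the basic problem of which unit sum numbers a regular ring can have. To our knowledge no finite value other than $2$ had been found, although larger values occur for commutative domains by the work of Herwig and Ziegler \cite{HZ}. We solve this problem by showing that every value occurs, and we locate the reason why two units may not suffice.

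The first section shows that this reason always involves a division ring. Let $N(R)$ be the intersection of the ideals $M$ for which $R/M$ is a division ring, with $N(R)=R$ if there is none. We prove that, in a regular ring $R$, every element of $N(R)$ is a sum of two units (Theorem \ref{theo two}). In particular $M_r(R)$ is $2$-good for every regular ring $R$ and every $r\ge 2$, and every simple regular ring other than $\BF_2$ is $2$-good. Henriksen \cite{Hen} proved that proper matrix rings over arbitrary rings are $3$-good, that they need not be $2$-good, and that diagonal matrices are sums of two units. The last fact settles the case of a separative regular ring, by the diagonalization theorem of Ara, Goodearl, O'Meara and Pardo \cite{AGOP1}. Our argument needs neither diagonalization nor any cancellation hypothesis.

In the second section we consider arbitrary elements of a separative exchange ring. For a separative regular ring and $n\ge3$ the result (Theorem \ref{theo congruence}) says that an element is a sum of $n$ units exactly when its image in $R/N(R)$ is a sum of $n$ units \emph{which lift to units of $R$}. There is a similar criterion for $n=2$. In rings of stable range one units always lift, and we deduce that an exchange ring of stable range one is $2$-good if and only if it does not map onto $\BF_2$ (Theorem \ref{theo stable}). The closest earlier results are those of Grover, Wang, Khurana, Chen and Lam \cite{GWKCL}. Under the assumption that $1$ is a sum of two units, they proved that unit-regular rings are $2$-good and that strongly $\pi$-regular rings are $3$-good. Our theorem replaces their assumption by the evident necessary condition, and gives two units in both cases.

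The third section contains the examples. In Bergman's ring, the units modulo the socle which can be lifted are singled out by a valuation, and this prevents them from generating the ring. We show that the valuation can be replaced by an arbitrary homomorphism from the multiplicative group of a rational function field, over an algebraically closed field, to a free abelian group. The homomorphism is realized as a Fredholm index, and it can be chosen so that exactly $n$ elements of its kernel are needed to represent all elements of the field. This yields our main result (Theorem \ref{theo main}): over every field there are semiartinian regular algebras of Loewy length two with any prescribed unit sum number. In characteristic zero one integer valued index is enough for each finite value (Theorem \ref{theo primitive}). The same construction shows that the result on matrix rings fails for exchange rings.

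All rings have an identity, modules are right modules, and $R$ is identified with $\End(R_R)$ through left multiplication. A \emph{summand} is a direct summand. We write $A\lesssim B$ if $A$ is isomorphic to a summand of $B$, and $A\propto B$ if $A\lesssim B^m$ for some $m$. For finitely generated projective modules the latter condition is equivalent to the inclusion $\Tr(A)\subseteq\Tr(B)$ of trace ideals. If both $A\propto B$ and $B\propto A$ hold, we write $A\asymp B$.

\section{Sums of two units in the absence of division ring factors.}

A ring $R$ is an \emph{exchange ring} if for each $a\in R$ there is an idempotent $e\in aR$ with $1-e\in(1-a)R$. Regular rings have this property. It is left-right symmetric, it passes to corners and to factor rings, and it implies that idempotents lift modulo every ideal. A nonzero exchange ring with no nontrivial idempotent is local. For these facts see \cite{Nic}, \cite{War}.

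In this section and the next one $R$ is an exchange ring, and all modules are finitely generated and projective. We shall use the following two properties (see \cite{War} and \cite[Section 1]{AGOP2}).
\begin{itemize}
\item \emph{Exchange}: if $X$ is a summand of $P=P_1\oplus P_2$, then $P=X\oplus P_1'\oplus P_2'$ for some summands $P_i'$ of $P_i$.
\item \emph{Refinement}: any two finite direct decompositions of a module have isomorphic refinements. In particular, if $A\lesssim B_1\oplus\cdots\oplus B_r$, then $A=A_1\oplus\cdots\oplus A_r$ with $A_i\lesssim B_i$.
\end{itemize}
For a right ideal $I$ we denote by $I^\circ$ the two-sided ideal generated by the idempotents of $I$. We call a module $P$ \emph{wide} if $F^2\lesssim P\propto F$ for some module $F$. The first two lemmas collect facts of a familiar kind about traces; compare \cite[Section 2]{AGOR}.

\begin{lem}\label{lem join}
\begin{enumerate}
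\item If $A$ and $B$ are summands of $P$, then $P$ has a summand $G$ such that $A\subseteq G\subseteq A+B$ and $B\lesssim G\lesssim A\oplus B$.
\item If $E\propto A$, then $A$ has a summand $A_0\asymp E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $P=B\oplus D$. By exchange, $P=A\oplus B'\oplus D'$ with $B'$ and $D'$ summands of $B$ and $D$. Take $G=A\oplus B'$ and note that $G\simeq P/D'\simeq B\oplus(D/D')$.

(2) By refinement, $E$ is a finite direct sum of modules isomorphic to summands of $A$. Apply (1) repeatedly to these summands.
\end{proof}

By part (1), if $I$ is a right ideal, then every element of $I^\circ$ lies in $ReR$ for a single idempotent $e\in I$.

\begin{lem}\label{lem trace}
Let $a\in R$ and let $e\in R$ be an idempotent.
\begin{enumerate}
\item For every right ideal $I$, the image of $I$ in $R/I^\circ$ lies in the Jacobson radical.
\item If $e\in RaR$, then $a$ maps some summand $X\asymp eR$ of $R_R$ isomorphically onto a summand of $R_R$.
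\item If $e\in N(R)$, then there is a module $F\asymp eR$ such that $F^2\lesssim R_R$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By the definition of an exchange ring, $1-x$ is right invertible modulo $I^\circ$ for each $x\in I$.

(2) A Jacobson radical contains no nonzero idempotent, so $e\in(aR)^\circ$ by (1). Lemma \ref{lem join} provides an idempotent $f=ar$ with $fR\asymp eR$. The element $a$ maps $X=rfR$ isomorphically onto $fR$. Hence its restriction to $X$ is a split monomorphism, and $X$ is a summand.

(3) We first show that the traces of the modules $F$ with $F^2\lesssim R$ form a directed family. Suppose that $R\simeq F^2\oplus D$ and $E^2\lesssim R$. Refinement gives
\[
E\simeq A_1\oplus B_1\simeq A_2\oplus B_2,\qquad A_1\oplus A_2\lesssim F^2,\qquad B_1\oplus B_2\lesssim D,
\]
and then $B_1=A\oplus B$ with $A\lesssim A_2$ and $B\lesssim B_2$. Thus $(F\oplus B)^2\lesssim R$ and $E\propto F\oplus B$, as required.

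The union $N_0$ of these traces is therefore an ideal, and by Lemma \ref{lem join}(2) it suffices to prove that $e\in N_0$. If not, there is a primitive ideal $M\supseteq N_0$ with $e\notin M$. As $e\in N(R)$, the primitive ring $R/M$ is not a division ring, so it is not local. Hence some idempotent $g\in R$ is nontrivial modulo $M$. Since $M$ is prime, we can choose $c\in gR(1-g)\setminus M$. The radical of $R/M$ is zero, so by (1) there is an idempotent $f\in cR\setminus M$. Now $fR$ is both a summand of $gR$ and an epimorphic image of $(1-g)R$. Consequently $(fR)^2\lesssim R$ and $f\in N_0\subseteq M$, a contradiction.
\end{proof}

The next lemma will take the place of a cancellation hypothesis.

\begin{lem}\label{lem move}
Let $X$ and $F$ be summands of $P$, with $P\propto F$. Then $X$ has a summand $X'\asymp X$ which is carried into $F$ by an automorphism of $P$.
\end{lem}
\begin{proof}
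Write $P=F\oplus M_1\oplus\cdots\oplus M_r$ with $M_i\lesssim F$. We use induction on $r$, the case $r=0$ being trivial. Put $P'=F\oplus M_1\oplus\cdots\oplus M_{r-1}$. By exchange there are decompositions
\[
P'=A\oplus A',\qquad M_r=B\oplus B',\qquad P=X\oplus A'\oplus B'.
\]
Since $X$ and $A\oplus B$ have a common complement, after applying an automorphism we may assume that $X=A\oplus B$. From $B\lesssim F\lesssim A\oplus A'$ we get $B=B_1\oplus B_2$ with $B_1\lesssim A$ and $B_2\lesssim A'$. Then $A\oplus B_2\asymp X$. An automorphism which fixes $A$ and interchanges $B_2$ with a summand of $A'$ carries $A\oplus B_2$ onto a summand of $P'$. It remains to apply the inductive hypothesis in $P'$.
\end{proof}

Given a homomorphism $\varphi$ between direct sums, we write $\varphi_{BA}$ for its component from $A$ to $B$. Recall that if the entry $\alpha$ of a block matrix
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$
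is an isomorphism, then elementary operations turn the matrix into the direct sum of $\alpha$ and its \emph{Schur complement} $\delta-\gamma\alpha^{-1}\beta$.

\begin{lem}\label{lem absorb}
If $M\propto L$ and $\varphi\in\End(M)$, then there is an automorphism $\sigma$ of $L\oplus M$ such that $\varphi-\sigma_{MM}$ is an automorphism of $M$.
\end{lem}
\begin{proof}
The module $M$ is a finite direct sum of modules $\lesssim L$, and we use induction on their number, starting from $M=0$. Let $M=M'\oplus M''$ with $M''\lesssim L$, and let $\sigma'$ be an automorphism of $L\oplus M'$ such that $\varphi_{M'M'}-\sigma'_{M'M'}$ is invertible. Choose a decomposition $L=L'\oplus L''$ and an isomorphism $\iota\colon M''\to L''$. For $\delta\in\End(M'')$, let $\sigma''$ be the automorphism of $L\oplus M$ which is the identity on $L'\oplus M'$ and has the matrix
$\left(\begin{smallmatrix}0&\iota\\ \iota^{-1}&\delta\end{smallmatrix}\right)$
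on $L''\oplus M''$. For $\sigma=(\sigma'\oplus1_{M''})\sigma''$ we have
\[
\sigma_{MM}=\begin{pmatrix}\sigma'_{M'M'}&\psi\\ 0&\delta\end{pmatrix},
\]
where $\psi$ does not depend on $\delta$. The upper left entry of $\varphi-\sigma_{MM}$ is invertible, and we can choose $\delta$ so that its Schur complement is the identity.
\end{proof}

In this section the following proposition is needed only for $C=C'=0$. The general case will be used in the next one.

\begin{pro}\label{pro epi}
Let $P$ be wide, let $C\propto P$ and put $K=P\oplus C$. Assume that $\beta\colon K\to P$ maps a summand $X\asymp P$ of $K$ isomorphically onto a summand of $P$. Then there is a module $L\asymp P$ with the following property: whenever $L\oplus C'\simeq L\oplus C$, there are epimorphisms $s,s'\colon K\to P$ such that
\[
\beta=s+s',\qquad \Ker(s)\simeq C,\qquad \Ker(s')\simeq C'.
\]
\end{pro}
\begin{proof}
Write $P=F_1\oplus F_2\oplus P_0$ with $F_1\simeq F_2\asymp P$. Apply Lemma \ref{lem move} to $X$ and $F_1$ in $K$, obtaining a summand $X'$ of $X$, and then apply it to $\beta X'$ and $F_2$ in $P$. This gives a summand $L\asymp P$ of $X$ and automorphisms $w$ of $K$ and $w'$ of $P$ such that, with $Y=\beta L$,
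\[
wL\subseteq F_1,\qquad w'Y\subseteq F_2.
\]
Let $P=Y\oplus Q$. As $L\lesssim F_1\lesssim P/w'Y\simeq Q$, we can write $Q=M\oplus L_1$ with $L_1\simeq L$. The modules $wL$ and $w'Y$ are isomorphic summands of $F_1$ and $F_2$ respectively, so an automorphism of $K$ interchanges them. Therefore
\[
K/L\simeq K/Y\simeq M\oplus L\oplus C.
\]
Moreover $K=L\oplus\beta^{-1}(Q)$. After identifying $M$ with a summand of $\beta^{-1}(Q)$, we thus have
\[
K=L\oplus M\oplus D,\qquad P=Y\oplus M\oplus L_1,
\]
where $D\simeq L\oplus C$ and $\beta(M\oplus D)\subseteq M\oplus L_1$.

Since $M\propto L$, Lemma \ref{lem absorb} yields an isomorphism $\sigma\colon L\oplus M\to L_1\oplus M$ such that $\beta_{MM}-\sigma_{MM}$ is invertible. Fix an epimorphism $\varepsilon\colon D\to Y$ with kernel isomorphic to $C$. Given any $\delta\colon D\to L_1$, define $s\colon K\to P$ to be $\sigma$ on $L\oplus M$ and $\varepsilon+\delta$ on $D$. Then $s$ is onto and $\Ker(s)\simeq\Ker(\varepsilon)\simeq C$.

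The component of $s'=\beta-s$ from $L\oplus M$ to $Y\oplus M$ is the isomorphism
\[
\begin{pmatrix}\beta_{YL}&0\\ -\sigma_{ML}&\beta_{MM}-\sigma_{MM}\end{pmatrix}.
\]
Its Schur complement has the form $\theta-\delta\colon D\to L_1$, where $\theta$ does not depend on $\delta$. As $D\simeq L_1\oplus C'$, we can choose $\delta$ so that $\theta-\delta$ is onto with kernel isomorphic to $C'$. Then $s'$ has the same properties.
\end{proof}

\begin{theo}\label{theo two}
\begin{enumerate}
\item If $R$ is a regular ring, then every element of $N(R)$ is a sum of two units. In particular, $R$ is $2$-good if none of its factor rings is a division ring.
\item If $R$ is an exchange ring and none of its factor rings is a division ring, then every $a\in R$ with $RaR=R$ is a sum of two units.
\end{enumerate}
\end{theo}
\begin{proof}
(1) Let $a\in N(R)$. Since $aR$ is generated by an idempotent, Lemma \ref{lem trace}(3) gives an idempotent $h$ with $hR\simeq F^2$ and $\Tr(F)=RaR$. There is an idempotent $g\in RaR$ such that $a,h\in gRg$. Indeed, choose idempotents $e,f$ with $eR=aR+hR$ and $Rf=Re+Ra+Rh$, and take $g=e+f-fe$. The module $gR$ is wide, and $a$ maps a complement of its kernel in $gR$ isomorphically onto the summand $aR\asymp gR$. By Proposition \ref{pro epi}, with $C=C'=0$, we have $a=s+s'$ for units $s,s'$ of $gRg$. Then $s+(1-g)$ and $s'-(1-g)$ are units of $R$ with sum $a$.

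(2) Lemma \ref{lem trace}, with $e=1$, shows that Proposition \ref{pro epi} applies to $P=R_R$, $\beta=a$ and $C=C'=0$.
\end{proof}

A proper matrix ring has no division ring among its factors, and a division ring with more than two elements is $2$-good. This gives the following consequences.

\begin{cor}\label{cor matrix}
The ring $M_r(R)$ is $2$-good whenever $R$ is regular and $r\ge2$. Every simple exchange ring other than $\BF_2$ is $2$-good.
\end{cor}

\section{Sums of units versus lifting of units in separative exchange rings.}

Theorem \ref{theo two} shows that, if an element of a regular ring $R$ is congruent modulo $N(R)$ to a sum of $n$ units of $R$, then it is a sum of $n+2$ units. Here we remove the two extra summands under a cancellation hypothesis. The ring $R$ is \emph{separative} if $A^2\simeq A\oplus B\simeq B^2$ implies $A\simeq B$. By \cite[Lemma 2.1]{AGOP2} this is equivalent to the implication
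\begin{equation}\label{eq sep}
A\oplus E\simeq B\oplus E,\quad E\propto A,\quad E\propto B\quad\Longrightarrow\quad A\simeq B.
\end{equation}

\begin{lem}\label{lem split}
Let $J$ be an ideal of $R$ and let $c_1,\ldots,c_r\in R$ be invertible modulo $J$. Then there is an idempotent $z$ with $1-z\in J$ such that each $c_i$ restricts to a split monomorphism $zR\to R$.
\end{lem}
\begin{proof}
We need $z\in Rc_iz$ for all $i$. This condition is inherited by the idempotents of $zRz$, so the $c_i$ can be treated one at a time. Let $z$ be an idempotent with $1-z\in J$, and suppose that $1-dc\in J$. Then $j=z-zdcz$ lies in $J\cap zRz$. In the exchange ring $zRz$ there is an idempotent $e\in(zRz)j$ with $z-e\in(zRz)(z-j)\subseteq Rcz$. The idempotent $z'=z-e$ satisfies $1-z'\in J$ and $z'\in Rcz'$.
\end{proof}

\begin{pro}\label{pro congruence}
Let $R$ be a separative exchange ring. If $a\in R$ is congruent modulo $(N(R)\cap RaR)^\circ$ to a sum of two units of $R$, then $a$ is a sum of two units.
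\end{pro}
\begin{proof}
After multiplying by a unit, we may assume that
\[
a=v+b,\qquad b=1+x,\qquad x\in J=ReR,
\]
where $v$ is a unit and $e$ is an idempotent of $N(R)\cap RaR$. By Lemma \ref{lem trace}, $a$ maps a summand $X$ of $R_R$ with trace $J$ isomorphically onto a summand, and $R_R$ has a wide summand with trace $J$. Hence, by Lemma \ref{lem join}(1), $aX$ is contained in a wide summand $G$ with trace $J$. Write $G=gR$ and $X=hR$, with idempotents $g,h\in J$.

Apply Lemma \ref{lem split} to $(1-g)v$, $(1-g)b$ and $1-h$, and put $Z=zR$. Then $b$ is a split monomorphism on $Z$, and each of
\[
vZ+G,\qquad bZ+G,\qquad Z+X
\]
is a direct sum and a summand of $R_R$. In particular $R=Z\oplus K$ with $X\subseteq K$. Since $K\simeq(1-z)R$, we have $\Tr(K)=J$. We are going to alter $v$ on $K$ only.

Clearly $R/vZ\simeq K$, and we claim that $R/bZ\simeq K$ as well. As $x\in ReR$, there is a factorization $x=pq$ with $q\colon R\to E$ and $p\colon E\to R$, where $E=(eR)^m$ for some $m$. Let $\lambda\colon R\to Z$ be a left inverse of $b|_Z$. The automorphisms
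\[
\begin{pmatrix}1&p\\0&1\end{pmatrix}\begin{pmatrix}1&0\\q&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&0\\q\lambda&1\end{pmatrix}
\]
of $R\oplus E$ carry $Z$ and $bZ$, respectively, onto $\{(by,qy)\mid y\in Z\}$. Thus $K\oplus E\simeq(R/bZ)\oplus E$. Since $E\propto K$ and $E\propto G\lesssim R/bZ$, the claim follows from \eqref{eq sep}.

Next write $R=G\oplus vZ\oplus W$. Exchange, applied to the image of $bZ$ in $R/G$, gives
\[
R=bZ\oplus G\oplus C'\oplus W'
\]
with $C'\subseteq vZ$ and $W'$ a summand of $W$. Put $P=G\oplus W'$. Then $vZ\oplus P$ is a summand of $R_R$, and $bZ$ maps onto the projective module $R/(vZ\oplus P)$. Splitting this epimorphism we find $C$ such that
\begin{equation}\label{eq position}
R=vZ\oplus P\oplus C=bZ\oplus P\oplus C',\qquad C\subseteq bZ,\qquad C'\subseteq vZ.
\end{equation}
It follows that $P\oplus C\simeq K\simeq P\oplus C'$. As $G\lesssim P\lesssim K$, the module $P$ is wide with trace $J$, and $C\propto P$. By \eqref{eq sep}, we have $L\oplus C\simeq L\oplus C'$ for every $L\asymp P$.

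Use the second decomposition in \eqref{eq position} to write $a|_K=\zeta+\beta+\gamma$, where the three maps take their values in $bZ$, $P$ and $C'$. Since $aX\subseteq P$, the maps $\beta$ and $a$ agree on $X$. Proposition \ref{pro epi} now gives $\beta=s+s'$, where $s,s'\colon K\to P$ are epimorphisms with kernels isomorphic to $C$ and $C'$. Choose $t\colon K\to C$ and $t'\colon K\to C'$ so that
\[
s+t\colon K\to P\oplus C\qquad\text{and}\qquad s'+t'\colon K\to P\oplus C'
\]
are isomorphisms. Define $u\in R=\End(R_R)$ by
\[
u|_Z=v|_Z,\qquad u|_K=(s+t)+(\gamma-t').
\]
Then
\[
(a-u)|_Z=b|_Z,\qquad (a-u)|_K=(s'+t')+(\zeta-t).
\]
By \eqref{eq position}, $\gamma-t'$ takes its values in $vZ$ and $\zeta-t$ takes its values in $bZ$. Hence $u$ induces isomorphisms $Z\to vZ$ and $R/Z\to R/vZ$, while $a-u$ induces isomorphisms $Z\to bZ$ and $R/Z\to R/bZ$. Therefore both $u$ and $a-u$ are units.
\end{proof}

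\begin{theo}\label{theo congruence}
Let $R$ be a separative exchange ring, let $a\in R$ and let $n\ge2$. Put $I=N(R)^\circ$ if $n\ge3$, and $I=(N(R)\cap RaR)^\circ$ if $n=2$. Then $a$ is a sum of $n$ units if and only if it is congruent modulo $I$ to a sum of $n$ units of $R$.
\end{theo}
\begin{proof}
Only sufficiency for $n\ge3$ remains to be proved, and by subtracting units we may assume that $n=3$. Let $u_1,u_2,u_3$ be units such that $a-u_1-u_2-u_3\in J=ReR$, where $e$ is an idempotent of $N(R)$. By Lemma \ref{lem trace}(3), $R=F_1\oplus F_2\oplus D$ with $F_1\simeq F_2$ of trace $J$. Choose $\eta\colon F_2\to F_1$, extended by zero to $R$, so that the component of $u_3^{-1}a-1-\eta$ from $F_2$ to $F_1$ is an isomorphism. Then $\eta\in J$ and $\eta^2=0$, so $u_3(1+\eta)$ is a unit. The element $a'=a-u_3(1+\eta)$ satisfies $J\subseteq Ra'R$ and $a'\equiv u_1+u_2\pmod J$. By Proposition \ref{pro congruence}, $a'$ is a sum of two units.
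\end{proof}

When $R$ is regular we have $I^\circ=I$ for every ideal $I$, so the superscripts can be omitted.

A ring has \emph{stable range one} if, whenever $aR+bR=R$, the set $a+bR$ contains a unit. Units then lift modulo every ideal. Moreover finitely generated projective modules cancel from direct sums \cite{Eva}, so the ring is separative. Unit-regular rings and strongly $\pi$-regular rings are exchange rings of stable range one (see \cite[Proposition 4.12]{Good} and \cite{Ara1}).

\begin{theo}\label{theo stable}
Let $R$ be a nonzero exchange ring of stable range one and let $n\ge2$. An element $a\in R$ is a sum of $n$ units if and only if $a-n\cdot1$ belongs to every ideal of index two. Consequently $\usn(R)$ is $2$, $\omega$ or $\infty$, according to whether $R$ has no ideal of index two, exactly one, or more than one.
\end{theo}
\begin{proof}
The condition is clearly necessary. For the converse we may assume that $n=2$, by subtracting $(n-2)\cdot1$. Put $N=N(R)$.

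We first show, by the maximality argument of \cite{KS1}, that the image of $a$ in $R/N$ is a sum of two units. Otherwise Zorn's lemma gives an ideal $M\supseteq N$ which is maximal among those for which the image of $a$ in $R/M$ is not a sum of two units. By maximality, $R/M$ is indecomposable as a ring and has zero radical. The ring $R/N$ embeds in a product of division rings, so its idempotents are central. As idempotents lift, $R/M$ has no nontrivial idempotent. It is therefore local, hence a division ring, and hence $\BF_2$. But then the image of $a$ is $0=1+1$, a contradiction.

Since units lift, there is a unit $u_1$ of $R$ such that $c=a-u_1$ is invertible modulo $N$. The element $c$ is also invertible modulo $RaR$. If $d$ and $d'$ are its inverses modulo these two ideals, then $(1-cd)(1-cd')$ and $(1-dc)(1-d'c)$ lie in $I=N\cap RaR$, so $c$ is invertible modulo $I$. By Lemma \ref{lem trace}(1) it is invertible modulo $I^\circ$. Thus $c\equiv u_2\pmod{I^\circ}$ for some unit $u_2$, and Proposition \ref{pro congruence} applies.

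If there is no ideal of index two, we have proved that $R$ is $2$-good. If there is exactly one, every element is a sum of two or three units, but $R$ is not $n$-good for any $n$ because $\BF_2$ is not. If there are at least two, then $R$ maps onto $\BF_2\times\BF_2$, which is not generated by its units.
\end{proof}

\section{Semiartinian regular rings with a prescribed unit sum number.}

In view of the preceding results, we look for separative regular rings $R$ such that $R/N(R)$ is a field and few of its units lift. Our rings consist of linear operators, and $N(R)$ will be the socle. A linear map $T$ is \emph{Fredholm} if its kernel and cokernel are finite dimensional, and its \emph{index} is then $\dim\Ker(T)-\dim\Coker(T)$. The index is additive on products and is unchanged by perturbations of finite rank. It vanishes exactly when $T$ differs from an invertible map by a map of finite rank. This is the criterion by which we shall lift units, one homogeneous component of the socle at a time, as do Baccella and Spinosa \cite[Lemmas 1.3 and 1.5]{BS}. For a single valuation, the following construction is essentially that of Bergman's example in \cite{Han}.

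\begin{pro}\label{pro index}
Let $k$ be an algebraically closed field and let $K$ be a purely transcendental extension of $k$. Let $(\nu_\lambda)_{\lambda\in\varLambda}$ be a nonempty family of nonzero homomorphisms $K^\times\to\BZ$ such that, for each $a\in K^\times$, almost all $\nu_\lambda(a)$ are zero. Put $H=\bigcap_\lambda\Ker(\nu_\lambda)$. Then there is a separative regular $k$-algebra $R$, semiartinian of Loewy length two, such that $R/\Soc(R)=K$ and the following properties hold.
\begin{enumerate}
\item The image in $K$ of the group of units of $R$ is $H$. The image in $M_r(K)$ of any invertible matrix over $R$ has its determinant in $H$.
\item For $n\ge2$, an element of $R$ is a sum of $n$ units if and only if its image in $K$ is a sum of $n$ elements of $H$.
\item If the family contains the negative of each of its members, then $M_r(R)$ is directly finite for every $r$.
\item If $\varLambda$ has one element, then $R$ is primitive and its only ideals are $0$, $\Soc(R)$ and $R$.
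\end{enumerate}
\end{pro}
\begin{proof}
Write $K=k(\mathcal X)$ for a set $\mathcal X$ of indeterminates. Let $p$ run through the irreducible polynomials of $k[\mathcal X]$, up to scalars, and let $v_p$ be the corresponding valuations. As $k^\times$ is divisible, we have $\nu_\lambda=\sum_p\nu_\lambda(p)v_p$. Choose an extension $\varOmega$ of $k$ into which all the domains $k[\mathcal X]/(p)$ embed over $k$.

Fix $p$, and for $x\in\mathcal X$ let $\xi_x\in\varOmega$ be the image of $x+(p)$. Since $k$ is perfect, $\partial p/\partial y\ne0$ for some $y\in\mathcal X$, and this derivative is not divisible by $p$. Substitute $\xi_y+\tau$ for $y$, where $\tau$ is a new indeterminate, and $\xi_x$ for every other $x$. Then $p$ acquires order one in $\tau$, and polynomials prime to $p$ acquire order zero. We obtain a $k$-embedding
\[
\iota_p\colon K\to\varOmega((\tau))\qquad\text{with}\qquad \ord(\iota_p(a))=v_p(a).
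\]

Decompose $\varOmega((\tau))=V^+\oplus V^-$, where $V^+=\varOmega[[\tau]]$ and $V^-=\tau^{-1}\varOmega[\tau^{-1}]$. For a Laurent series $f$, let $T^\pm(f)\in\End_\varOmega(V^\pm)$ be the diagonal blocks of multiplication by $f$. The block from $V^+$ to $V^-$ has finite rank, and it is zero if $\ord(f)\ge0$. Hence $T^\pm(fg)-T^\pm(f)T^\pm(g)$ has finite rank, and it is zero if $f,g\in\varOmega[[\tau]]$. In particular $T^\pm(f)$ is invertible when $\ord(f)=0$. The shifts $T^+(\tau)$ and $T^-(\tau)$ have indices $-1$ and $1$. It follows that $T^\pm(f)$ is Fredholm of index $\mp\ord(f)$ for every $f\ne0$.

Let $V_\lambda$ be the direct sum, over all $p$, of $|\nu_\lambda(p)|$ copies of $V^-$ or of $V^+$, according to whether $\nu_\lambda(p)$ is positive or negative. For $a\in K$, let $T_\lambda(a)$ act as $T^-(\iota_p(a))$ or $T^+(\iota_p(a))$ on the copies belonging to $p$. This defines a $k$-linear map
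\[
T=(T_\lambda)\colon K\longrightarrow Q=\prod_\lambda\End_\varOmega(V_\lambda),\qquad T(1)=1.
\]
Let $S_\lambda$ consist of the endomorphisms of $V_\lambda$ of finite rank, and let $S=\bigoplus_\lambda S_\lambda$, an ideal of $Q$. Only finitely many copies belong to a given $p$, even if all $\lambda$ are counted, and a nonzero element of $K$ has valuation zero at almost all $p$. Therefore $T(ab)-T(a)T(b)\in S$ for all $a,b\in K$. For the same reason, if $a\ne0$, then $T_\lambda(a)$ is Fredholm of index $\nu_\lambda(a)$ for every $\lambda$, and is invertible for almost all $\lambda$.

Put $R=T(K)+S$. Each $V_\lambda$ is infinite dimensional, so $1\notin S$ and $T$ induces an isomorphism $K\simeq R/S$. As $S$ and $R/S$ are regular, so is $R$ \cite[Lemma 1.3]{Good}. The ideal $S$ is a sum of minimal right ideals and is essential, so $S=\Soc(R)$ and $R$ is semiartinian of Loewy length two. By the extension theorem \cite[Section 4]{AGOP2}, an exchange ring $R$ with an ideal $S$ is separative provided that $R/S$ and all corners $eRe$ with $e\in S$ are separative. Here these rings are semisimple, so $R$ is separative.

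An element $c\in R\setminus S$ is nonzero on every $V_\lambda$, whence $ScS=S$ and $RcR=R$. Thus $S$ is the only maximal ideal of $R$, and $N(R)=S$. Property (4) follows too, since $S_\lambda$ is a minimal ideal and acts irreducibly on $V_\lambda$.

(1) Suppose that $c\in M_r(R)$ has an invertible image $\bar c\in M_r(K)$. Then the index of $c$ on $V_\lambda^r$ is $\nu_\lambda(\det\bar c)$. Indeed, both numbers define homomorphisms on $GL_r(K)$, and they agree on elementary and on diagonal matrices. Hence $\det\bar c\in H$ if $c$ is invertible. Conversely, let $a\in H$. The finitely many maps $T_\lambda(a)$ which are not invertible have index zero, so $T(a)+S$ contains a unit of $Q$. The inverse of this unit lies in $T(a^{-1})+S\subseteq R$.

(2) This follows from (1) and Theorem \ref{theo congruence}, except when $n=2$ and the element belongs to $S$. In that case both conditions hold, by Theorem \ref{theo two} and because $-1\in H$.

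(3) Let $c\in M_r(R)$ be left invertible. Then $\bar c$ is invertible and $c$ is injective on each $V_\lambda^r$, so $\nu_\lambda(\det\bar c)\le0$ for all $\lambda$. By the assumption on the family, all these indices vanish. Thus $c$ is invertible in $M_r(Q)$, and its left inverse is a right inverse.
\end{proof}

It remains to find suitable pairs $(K,H)$. As in the construction of Herwig and Ziegler \cite{HZ} for domains, we force each element to be a sum of $n$ terms by adjoining generic summands. We call a finite sum \emph{irredundant} if none of its nonempty subsums is zero. Any sum with a nonzero value can be made irredundant by deleting terms.

\begin{lem}\label{lem newton}
Let $F$ be a field, let $z\in F^\times$ and let $n\ge2$. Let $x_1,\ldots,x_{n-1}$ be indeterminates, put $F'=F(x_1,\ldots,x_{n-1})$ and $x_n=z-x_1-\cdots-x_{n-1}$, and let $\varGamma$ be the multiplicative group generated by $x_1,\ldots,x_n$.
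\begin{enumerate}
\item We have $F'^\times=F^\times\times\varGamma\times\varPhi$ for a free abelian group $\varPhi$.
\item If $c\in F^\times$ is an irredundant sum $c_1\gamma_1+\cdots+c_m\gamma_m$, with $m<n$, $c_j\in F^\times$ and $\gamma_j\in\varGamma$, then $\gamma_j=1$ for every $j$.
\end{enumerate}
\end{lem}
\begin{proof}
The elements $x_1,\ldots,x_n$ are pairwise non-associate primes of the factorial ring $F[x_1,\ldots,x_{n-1}]$. This gives (1).

For (2) it suffices to show that any $n$ or fewer distinct elements of $\varGamma$ are linearly independent over $F$. After multiplication by a monomial, a dependence would give a nonzero polynomial $f\in F[X_1,\ldots,X_n]$ with at most $n$ terms such that $f(x_1,\ldots,x_n)=0$. Then $f$ is divisible by $X_1+\cdots+X_n-z$, whose Newton polytope is an $n$-dimensional simplex. The Newton polytope of a product is the Minkowski sum of those of the factors. So the polytope of $f$ has dimension $n$, and $f$ has at least $n+1$ terms, a contradiction.
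\end{proof}

By a \emph{tower} over $k$ we mean a well ordered chain of pairs $(K_\alpha,H_\alpha)$, each consisting of a field and a subgroup of its multiplicative group, which starts from $(k,k^\times)$, takes unions at limit ordinals, and otherwise proceeds by steps of the following two kinds.
\begin{itemize}
\item \emph{Adjoining an indeterminate $t$}: here $K_{\alpha+1}=K_\alpha(t)$ and $H_{\alpha+1}=H_\alpha$.
\item \emph{Splitting an element $z\in K_\alpha^\times$ into $n$ terms}: here $K_{\alpha+1}=F'$ and $H_{\alpha+1}=H_\alpha\varGamma$, in the notation of Lemma \ref{lem newton} with $F=K_\alpha$.
\end{itemize}

\begin{lem}\label{lem tower}
Let $(K,H)$ be the union of a tower over $k$.
\begin{enumerate}
\item The extension $K/k$ is purely transcendental, the group $K^\times/H$ is free abelian, and $H\cap K_\alpha=H_\alpha$ for all $\alpha$.
\item Assume that all splittings performed after stage $\alpha$ have at least $n$ terms. If $c\in K_\alpha^\times$ is an irredundant sum of fewer than $n$ elements of $K_\alpha^\times H$, then all of them belong to $K_\alpha$.
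\item If an indeterminate $t$ is adjoined at some step, and all later splittings have at least $n$ terms, then $t$ is not a sum of fewer than $n$ elements of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each step is a purely transcendental extension. By Lemma \ref{lem newton}(1), or by unique factorization in $K_\alpha[t]$, it embeds $K_\alpha^\times/H_\alpha$ into $K_{\alpha+1}^\times/H_{\alpha+1}$ as a direct factor with a free complement. The assertions follow by transfinite induction.

(2) Let $\beta\ge\alpha$ be least such that all terms lie in $K_\alpha^\times H_\beta$. If $\beta>\alpha$, then $\beta=\gamma+1$ for some $\gamma\ge\alpha$, and the step from $\gamma$ to $\beta$ is a splitting. Lemma \ref{lem newton}(2), with $F=K_\gamma$, shows that all terms lie in $K_\alpha^\times H_\gamma$, contrary to the choice of $\beta$. Hence $\beta=\alpha$.

(3) Let $K_{\alpha+1}=K_\alpha(t)$. By (1) and (2), the terms of an irredundant expression of this kind for $t$ would lie in $H_{\alpha+1}=H_\alpha\subseteq K_\alpha$. But $t\notin K_\alpha$.
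\end{proof}

We can now settle the problem stated in the introduction.

\begin{theo}\label{theo main}
Let $k$ be a field and let $n\in\{2,3,4,\ldots\}\cup\{\omega,\infty\}$. There is a regular $k$-algebra $R$ with $\usn(R)=n$. It can be chosen semiartinian of Loewy length two, with all its matrix rings directly finite. If $n$ is finite, then moreover some nonzero element of $R$ is not a sum of fewer than $n$ units.
\end{theo}
\begin{proof}
We may assume that $k$ is algebraically closed. If $n=\infty$, apply Proposition \ref{pro index} to $K=k(t)$ and the family $\{v_t,-v_t\}$. No sum of elements of $H$ equals $t^{-1}$, so $R$ is not generated by its units.

In the other cases, for $i\ge0$ put $n_i=n$ if $n$ is finite, and $n_i=i+2$ if $n=\omega$. We build a tower in countably many rounds. In round $i$ we first adjoin an indeterminate $t_i$. We then well order the nonzero elements of the field so obtained and split each of them into $n_i$ terms. Let $(K,H)$ be the union of the tower.

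Every nonzero element of $K$ is a sum of $n_i$ elements of $H$ for all large $i$. The same is true of $0$, because $k$ is infinite and $k^\times\subseteq H$. By Lemma \ref{lem tower}, the element $t_i$ is not a sum of fewer than $n_i$ elements of $H$, and $K^\times/H$ is a nonzero free abelian group. Choose a basis of this group, and apply Proposition \ref{pro index} to the family consisting of the coordinate functions and their negatives. The intersection of their kernels is $H$. In the resulting ring every element is a sum of $n_i$ units for all large $i$, while a preimage of $t_i$ is not a sum of fewer than $n_i$ units. Hence $\usn(R)=n$, and the other assertions follow from Proposition \ref{pro index}.
\end{proof}

\begin{re}
If $n$ is finite and greater than $2$, direct finiteness cannot be required of all factor rings of $R$. A semiartinian regular ring with that property is unit-regular, by \cite[Theorem 1.8]{BS}, so Theorem \ref{theo stable} would apply to it.
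\end{re}

By Corollary \ref{cor matrix}, a regular ring whose unit sum number is finite and greater than $2$ has at least three ideals. To attain this minimum we use a theorem of Brownawell and Masser \cite[Theorem B]{BM}, in the following form. Let $L$ be an algebraically closed field of characteristic zero, and let $f_1+\cdots+f_m=1$ be an irredundant sum in $L(y)$. If all zeros and poles of the $f_j$ lie in a given finite subset of the projective line, then the degrees of the $f_j$ are bounded in terms of $m$ and the size of that subset.

\begin{theo}\label{theo primitive}
For every integer $n\ge2$ there is a primitive, semiartinian and regular $\mathbb Q$-algebra $R$ such that $\usn(R)=n$ and the only ideals of $R$ are $0$, $\Soc(R)$ and $R$.
\end{theo}
\begin{proof}
Let $k$ be the field of algebraic numbers. Build a tower $(K_i,H_i)$, indexed by the natural numbers, in which $K_1=k(t)$ and every later step is a splitting into $n$ terms. All the fields are countable, so by a diagonal enumeration we can arrange that every nonzero element of the union is split at some step. Let $(K,H)$ be the union of the tower. Then every element of $K$ is a sum of $n$ elements of $H$. By Proposition \ref{pro index}, it suffices to find a nonzero homomorphism $\nu\colon K^\times\to\BZ$, vanishing on $H$, such that $t$ is not a sum of fewer than $n$ elements of $\Ker(\nu)$.

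Let $d_1,d_2,\ldots$ represent a basis of $K^\times/H$, and put $\varDelta_l=H\langle d_1,\ldots,d_l\rangle$, so that $\varDelta_0=H$. Let $\varSigma_l$ be the set of all terms occurring in the irredundant expressions of $t$ as a sum of fewer than $n$ elements of $\varDelta_l$. We claim that $\varSigma_l$ is finite modulo $k^\times$.

Choose $i\ge1$ with $d_1,\ldots,d_l\in K_i$. By Lemma \ref{lem tower},
\[
\varSigma_l\subseteq\varDelta_l\cap K_i=H_i\langle d_1,\ldots,d_l\rangle.
\]
Now $K_i$ is a rational function field over $k$ in finitely many variables, and $H_i/k^\times$ is finitely generated. Hence $t^{-1}\varSigma_l$ lies in the group generated by $k^\times$ and finitely many pairwise non-associate irreducible polynomials $p_1,\ldots,p_s$. Let $y$ be one of the variables, and let $L$ be an algebraic closure of the field generated over $k$ by the others. By the theorem of Brownawell and Masser, the elements of $t^{-1}\varSigma_l$ have bounded degree in $L(y)$. Those $p_j$ which involve $y$ are pairwise coprime in $L[y]$, by Gauss's lemma, so their exponents in these elements are bounded. As every $p_j$ involves some variable, the claim follows.

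Set $\nu(H)=0$ and choose nonzero integers $\nu(d_1),\nu(d_2),\ldots$ successively, in such a way that $\nu$ vanishes nowhere on $\varSigma_l\setminus\varDelta_{l-1}$. This is possible because, by the claim, only finitely many values of $\nu(d_l)$ are excluded. Suppose that $t$ is an irredundant sum of fewer than $n$ elements of $\Ker(\nu)$, and let $l$ be least such that all terms lie in $\varDelta_l$. By Lemma \ref{lem tower}(3) we have $l>0$. Then one of the terms belongs to $\varSigma_l\setminus\varDelta_{l-1}$, a contradiction.
\end{proof}

Our last application of Proposition \ref{pro index} shows that regularity is essential for the statement on matrix rings in Corollary \ref{cor matrix}. It also shows that the hypothesis $RaR=R$ cannot be dropped from Theorem \ref{theo two}(2).

\begin{pro}\label{pro exchange}
Over every field $k$ there is an exchange algebra $R_0$ such that $\usn(M_r(R_0))=3$ for all $r\ge2$.
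\end{pro}
\begin{proof}
We may assume that $k$ is algebraically closed. Let $\mathcal X$ be an infinite set of indeterminates. Apply Proposition \ref{pro index} to $K=k(\mathcal X)$ and the family of all valuations $v_p$, so that $H=k^\times$. Let $O$ be the localization of $k[\mathcal X]$ at the ideal generated by $\mathcal X$, let $\mathfrak m$ be its maximal ideal, and let $R_0$ be the preimage of $O$ in $R$. By \cite[Theorem 2.2]{Ara2}, a ring is an exchange ring if it has an exchange ideal modulo which idempotents lift and the factor is an exchange ring. This applies to $R_0$, since the ideal $\Soc(R)$ is regular and the factor $O$ is local.

By Henriksen's theorem \cite{Hen}, $M_r(R_0)$ is $3$-good. Let $a\in M_r(R_0)$ lift a matrix $\bar a$ whose entries are distinct elements of $\mathcal X$, and suppose that both $u$ and $a-u$ are units of $M_r(R_0)$. By Proposition \ref{pro index}(1), the determinant of $1-\bar u^{-1}\bar a$ belongs to $k^\times$. On the other hand,
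\[
\det(1-\bar u^{-1}\bar a)\equiv1-\tr(\bar u^{-1}\bar a)\pmod{\mathfrak m^2}.
\]
So this determinant is $1$, and $\tr(\bar u^{-1}\bar a)\in\mathfrak m^2$. The entries of $\bar a$ are linearly independent in $\mathfrak m/\mathfrak m^2$. Hence all entries of $\bar u^{-1}\in GL_r(O)$ lie in $\mathfrak m$, which is impossible.
\end{proof}

\end{document}
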